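# Sharp conditions on the noise for smooth fundamental solutions of nonlocal kinetic and Hörmander operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Zhang proved that kinetic equations driven by anisotropic subordinated Brownian motion have smooth fundamental solutions. He assumed exponential moments and an essentially cubic drift, and asked whether these assumptions can be removed. We remove the restriction on the drift and show that the exact moment condition is finiteness of all polynomial moments. When the noise has an exponential moment, we show that the exact non-degeneracy condition for his class of drifts is the logarithmic Hartman–Wintner condition. The results hold for arbitrarily singular Lévy measures and extend to Hörmander's condition with brackets of any length. The proof is an $L^2$ argument without Malliavin calculus.

## 1. Introduction

Let $L$ be a Lévy process in $\mathbb R^m$ with Lévy measure $\nu$ and $\mathbb E e^{i\zeta\cdot L_t}=e^{-t\psi(\zeta)}$. We use four conditions:

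- **(HW)** $\operatorname{Re}\psi(\zeta)/\log|\zeta|\to\infty$ as $|\zeta|\to\infty$.
- **(P)** $\operatorname{Re}\psi(\zeta)\ge c|\zeta|^\alpha$ for some $c,\alpha>0$ and all large $|\zeta|$.
- **(M)** $\mathbb E|L_1|^p<\infty$ for all $p$.
- **(E)** $\mathbb Ee^{c|L_1|}<\infty$ for some $c>0$.

The last two are equivalent to the corresponding conditions on $\nu|_{\{|z|>1\}}$ [Sa, Theorem 25.3].

Consider the kinetic system for $Y=(X,V)\in\mathbb R^n$, where $n=2d$ and $m=d$:
$$dX_t=b_1(Y_t)\,dt,\qquad dV_t=b_2(Y_t)\,dt+dL_t,\qquad Y_0=y. \tag{1}$$
Let $\mathcal K$ be the class of smooth $b=(b_1,b_2)$ such that $(\nabla_vb_1)^{-1}$ is bounded and, for some $C^2$ function $H\ge0$ tending to infinity,
$$|\nabla_vH|^2\le CH,\quad |\nabla_v^2H|\le C,\quad b\cdot\nabla H\le CH,\quad |\nabla^kb|\le C_k(1+H)^{q_k}\quad(k\ge0).$$
Zhang's class $\mathcal K_Z\subset\mathcal K$ requires in addition that $q_1\le\frac12$ and that $\nabla_v^jb$ is bounded for $j=1,2,3$.

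### Previous results

Zhang [Z1] proved that (1) has a $C_b^\infty$ density, with a short-time upper bound, when $b\in\mathcal K_Z$ and $L$ is a Brownian motion subordinated componentwise. The subordinator, with drift $\vartheta$ and Lévy measure $\nu_S$, must have all exponential moments and satisfy
$$\phi(r):=\min_i\Big(\vartheta_i+e^{-1}\int_{|u|\le r}u_i\,\nu_S(du)\Big)\ge cr^{1-\alpha/2}\quad\text{for small }r.$$
Such noises satisfy (E). They also satisfy (P), because $\operatorname{Re}\psi(\zeta)\ge\frac12|\zeta|^2\phi(|\zeta|^{-2})$. Zhang asked whether $q_1\le\frac12$ and the moment assumption can be removed.

The strongest other results we know are the following.

- For coefficients with **bounded derivatives** and Lévy measures with a **smooth stable-like density**, smoothness is proved in [Z2, Z3, SZ]. Hao, Peng and Zhang [HPZ] allow the full Hörmander condition and multiplicative noise.
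- Picard [Pi] (elliptic case) and Kunita [K1] (bracket conditions) allow singular Lévy measures. They assume a power-type order condition and bounded derivatives. See [HPZ] concerning a gap in an estimate used in the latter line of work.
- For fast-growing drifts and subordinated Brownian noise, Dong, Peng, Song and Zhang [DPSZ] obtain the strong Feller property, but not smoothness.
- Condition (HW) characterises smoothness of the densities of $L$ itself [HW, KS]. Kulik [Ku] obtains smoothness for SDEs under a different logarithmic condition. He assumes finite-variation noise and a non-degenerate drift with bounded derivatives, and his hypotheses exclude noise confined to a subspace, as in (1).

### New results

**Theorem A.** *Let $b\in\mathcal K$. Assume either*

1. *(P) and (M), with no restriction on $q_1$; or*
2. *(HW), (E) and $q_1\le\frac12$.*

*Then $Y_t(y)$ has a density $\rho(t,y,y')$ which is $C^\infty$ on $(0,\infty)\times\mathbb R^n\times\mathbb R^n$, is a Schwartz function of $y'$, and solves the Fokker–Planck equation. In case 1 there is $\beta=\beta(\alpha)$ such that, for $t\le1$ and all integers $k\ge0$, $p\ge1$,*
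$$|\nabla_{y'}^k\rho|\le C_kt^{-\beta(n+k)},\qquad \rho\le C_p\,t^{-\beta n}\min\Big(1,\frac{t^{1/2}}{|y-y'|^p}\Big). \tag{2}$$
*The constants are locally uniform in $y$.*

Case 1 contains the main theorem of [Z1]. It covers $b=(v,-\nabla U-v)$ for every polynomial $U\ge0$, and also for $U=e^{|x|^2}$: take $H=\frac12|v|^2+U+|x|^2$. Case 2 covers, for instance, $U=|x|^4$ with the purely atomic measure $\nu=\sum_{k\ge1}\sum_i k^2\delta_{2^{-k}e_i}$.

**Theorem B (sharpness).** *Start (1) at $0$. The following drifts belong to $\mathcal K_Z$.*

*(a) Let $b_1=(v_i-x_i^3)_{i\le d}$ and $b_2=0$. If $Y_t$ has a $C_b^\infty$ density for one $t>0$, then (M) holds.*

*(b) Let $b=(v,0)$ and assume (M). If $Y_t$ has a $C_b^\infty$ density for all $t>0$, then (HW) holds.*

*(c) Let $d\ge25$, $b_2=0$ and $b_1=\big(v_1,(v_j-x_j\sqrt{1+x_1^2})_{j\ge2}\big)$. If $L$ has independent symmetric $\alpha$-stable components, $0<\alpha<2$, then for no $t>0$ does $Y_t$ have a locally bounded density.*

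Consider the statement "$Y_t$ has a $C_b^\infty$ density for all $t>0$ and all $b\in\mathcal K_Z$". By Theorems A and B, **under (P) it is equivalent to (M), and under (E) it is equivalent to (HW)**. This answers Zhang's question.

Theorem A follows from a general result. Write $y=(x,v)\in\mathbb R^{n_0}\times\mathbb R^{n-n_0}$ and consider
$$dY_t=b(Y_t)\,dt+A(Y_{t-})\,dL_t,\qquad A(y)z=(0,\sigma(x)z), \tag{3}$$
with $b,\sigma$ smooth. We allow $n_0=0$, so $A$ can be any constant matrix. Put $T_zy=y+A(y)z$. Let $A_1,\dots,A_m$ be the columns of $A$, and define
$$\mathcal B_0=\{A_1,\dots,A_m\},\qquad \mathcal B_{j+1}=\mathcal B_j\cup\big\{[B,Z]:B\in\{b,A_1,\dots,A_m\},\ Z\in\mathcal B_j\big\}.$$

**Theorem C.** *Suppose there are a continuous function $\Lambda(y)\ge\max(2,|y|)$, an integer $\ell$ and constants $q,p_k\ge1$ such that:*

- **(A1)** *$\Lambda(y')\le\Lambda(y)^q$ if $|y'-y|\le1/\Lambda(y)$, and $\Lambda(T_zy)\le(\Lambda(y)+|z|)^q$;*
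- **(A2)** *$|\nabla^kb|+|\nabla^kA|\le\Lambda^{p_k}$ for all $k\ge0$;*
- **(A3)** *$\sum_{Z\in\mathcal B_\ell}|\xi\cdot Z|^2\ge\Lambda^{-q}|\xi|^2$ for all $\xi\in\mathbb R^n$;*
- **(A4)** *(3) does not explode, and for each $T$ all moments of $\sup_{t\le T}\Lambda(Y_t(y))$ are locally bounded in $y$.*

*Assume also either*

1. *(P) and (M); or*
2. *(HW) and (M), that $A$ is constant, and that for each $T$ and compact $\mathcal C$ there is $c>0$ with $\sup_{y\in\mathcal C}\mathbb E\exp\big(c\sup_{t\le T}|\nabla b(Y_t(y))|\big)<\infty$.*

*Then the conclusions of Theorem A hold, with $\beta=\beta(\alpha,\ell)$ in case 1.*

For Lipschitz drifts no moments are needed. Let $\mathsf H^k$ denote the $L^2$ Sobolev spaces.

**Theorem D.** *For an arbitrary Lévy process $L$, condition (HW) is equivalent to the following property. Whenever $A$ is constant, $\nabla b\in C_b^\infty$, $\mathcal B_{\ell+1}\subset C_b^\infty$ and $\sum_{Z\in\mathcal B_\ell}|\xi\cdot Z|^2\ge c|\xi|^2$ for some $\ell$ and $c>0$, the solution of (3) has a density with $\sup_y\|\rho(t,y,\cdot)\|_{\mathsf H^k}<\infty$ for all $t>0$ and all $k$.*

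We do not treat noise coefficients that depend on $v$.

**Method.** We show that the semigroup damps functions of frequency $\lambda$ faster than any power of $\lambda$. An undamped function would be almost invariant under the noise and under the stochastic flow. It would then be almost invariant along all brackets, which is impossible at high frequency.

Measuring regularity by $L^2$ increments along flows goes back to Hörmander [Hö]. Commutators are used to obtain spectral gaps in Dolgopyat [Do]. Modifying the equation on a short, frequency-dependent time interval is an idea of Fournier and Printems [FP].

## 2. Reduction to tame coefficients

All objects may depend on a parameter $\lambda\to\infty$.

- We write $a\prec a'$ if $|a|=O(\lambda^\delta a')$ for every $\delta>0$.
- A function $f$ is *tame* if $\|\nabla^kf\|_\infty\prec1$ for every $k\ge0$.
- $O_*(a)$ denotes $a$ times a tame function.
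- A quantity is *negligible* if it is $O(\lambda^{-N})$ for every $N$.

The arguments apply along any sequence $\lambda\to\infty$. They are uniform in auxiliary parameters, since one may choose a nearly worst parameter for each $\lambda$. The $L^2$ norm is $\|\cdot\|$, and $\Psi^*Z=(\nabla\Psi)^{-1}Z\circ\Psi$.

**Parameters.** Put
$$\gamma=7^{-\ell}/48,\qquad s=\lambda^{-\gamma},\qquad \varphi=\inf_{|\zeta|\ge\lambda^\gamma}\operatorname{Re}\psi(\zeta).$$
For Theorem C, fix $T$ and a compact set $\mathcal C$. By (A4), for each $j$ and all large $\lambda$,
$$\sup_{y\in\mathcal C}\mathbb P\Big(\sup_{t\le T}\Lambda(Y_t)>\lambda^{1/j}\Big)\le\lambda^{-j}.$$
Letting $j$ grow slowly, we obtain $R\to\infty$ with $R\prec1$ such that $\sup_{t\le T}\Lambda(Y_t)>R$ has negligible probability.

In case 1, put
$$\varepsilon=\tfrac12\gamma\min(\alpha,1),\qquad \mu=\lambda^\varepsilon,\qquad \tau=\lambda^{-\varepsilon}\log^2\lambda,\qquad K=R^{p_1}.$$
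In case 2 and for Theorem D, use (HW) to choose $J\to\infty$ with $J\le\log\lambda$ and $J^4\log\lambda\le\varphi-1$. Put
$$\mu=J^4\log\lambda,\qquad \tau=J^{-3},\qquad K=J^2\log\lambda.$$
In all cases, for large $\lambda$,
$$\begin{gathered}\mu\le\varphi-1,\qquad \lambda^{-\gamma/2}\le\tau\to0,\qquad s(\mu+K)\to0,\\ \mu\tau\prec1,\qquad K\tau=o(\log\lambda),\qquad \mu\tau/\log\lambda\to\infty.\end{gathered} \tag{4}$$

**Modified system for Theorem C.** Let $D_0=\{\Lambda\le R,\ |\nabla b|\le K\}$. Then
$$\sup_{y\in\mathcal C}\mathbb P\big(Y_t(y)\notin D_0\text{ for some }t\le T\big)\quad\text{is negligible}. \tag{5}$$
In case 2 this uses $K/\log\lambda\to\infty$.

Let $D_j$ be the closed $j\varrho$-neighbourhood of $D_0$, where $\varrho=R^{-1-qp_2}/4$. By (A1) and (A2), on $D_3$ we have $\Lambda\le R^q$ and $|\nabla b|\le2K$. Mollifying indicator functions at scale $\varrho$ gives tame cutoffs with values in $[0,1]$.

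Multiply $b$ by a cutoff equal to $1$ on $D_2$ and supported in $D_3$. If $\sigma$ is not constant, do the same to $\sigma$, using the $x$-projections of $D_2$ and $D_3$. Let $\chi$ be a cutoff equal to $1$ on $D_0$ and supported in $D:=D_1$. With the new $b$, define the killing rate
$$W=(\mu+\|\nabla b\|_\infty\log\lambda)(1-\chi).$$

**Modified system for Theorem D.** Keep $b$ and $A$, and set $D=\mathbb R^n$, $W=0$. Delete from $L$ all jumps above a level, at least $1$, so high that their total rate is at most $e^{-\lambda}$.

Until the end of §4, $b,A,L,\psi$ refer to the modified system. It has the following properties.

- **(T1)** $A$, $\nabla b$ and the fields of $\mathcal B_{\ell+1}$ are tame. Also $T_z^*b=b+O_*(|z|)$ uniformly for $|z|\le1$.
- **(T2)** $\Gamma=\sum_{Z\in\mathcal B_\ell}ZZ^{\mathsf T}$ satisfies $\sup_D|\Gamma^{-1}|\prec1$.
- **(T3)** $W\ge0$ and $\tau W$ is tame. For each fixed $C>0$ and large $\lambda$, the function $C|\nabla b|-W$ is at most $2CK$ on $D$ and at most $-\mu$ off $D$.
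- **(T4)** $L$ has all moments, and $\operatorname{Re}\psi(\zeta)\ge\mu$ for $|\zeta|\ge\lambda^\gamma$. If $\theta\to0$, then $\mathbb P(\sup_{r\le\theta}|L_r|>\theta^{1/3})\to0$.

For the last assertion, a jump larger than $1$ occurs with probability $O(\theta)$, and Doob's inequality applies to the rest of $L$.

**The semigroup.** The maps $T_z$ form a volume-preserving action of $\mathbb R^m$. By the product rule for $\sigma(X_r)L_r$, the stochastic flow has the Doss–Sussmann form
$$\Phi_r=T_{L_r}\circ\Psi_r,\qquad \partial_r\Psi_r=(T_{L_r}^*b)\circ\Psi_r,\qquad\Psi_0=\mathrm{id}. \tag{6}$$
Since $\operatorname{div}T_z^*b=(\operatorname{div}b)\circ T_z$, the map $\Phi_r$ is a diffeomorphism with Jacobian at least $e^{-r\|\operatorname{div}b\|_\infty}$. Define
$$Q_rf(y)=\mathbb E\Big[e^{-\int_0^rW(\Phi_ty)\,dt}f(\Phi_ry)\Big].$$

Fix $\lambda$. By the standard flow estimates [K2, Chapter 3], the derivatives of $\Phi_r(y)$ and the ratio $(1+|y|)/(1+|\Phi_ry|)$ have all moments, uniformly in $y$. Hence $Q_r$ preserves the Schwartz space $\mathcal S$, and for $f\in\mathcal S$ the function $u_r=Q_rf$ solves
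$$\partial_ru=b\cdot\nabla u+\mathcal Nu-Wu.$$
After the unitary Fourier transform in $v$, denoted by a hat, $\mathcal N$ is multiplication by $-\tilde\psi$, where $\tilde\psi(x,\eta)=\psi(\sigma(x)^{\mathsf T}\eta)$. The adjoint $Q_r^*$ is the semigroup of the same form built from $-b$, $-L$ and $W+\operatorname{div}b$.

Let $\Pi$ be multiplication of $\hat u$ by the indicator of $\{|\sigma(x)^{\mathsf T}\eta|\ge\lambda^\gamma\}$. Integration by parts, (T3) and (T4) give
$$\frac d{dr}\|u_r\|^2\le2nK\|u_r\|^2-\mu\big(\|\Pi u_r\|^2+\|1_{D^c}u_r\|^2\big). \tag{7}$$

**Lemma 1.** *For every $k\in\mathbb Z$, the norms of $Q_r$ and $Q_r^*$ on $\mathsf H^k$ are $\prec1$, uniformly for $r\le\tau$.*

*Proof.* The case $k=0$ follows from (7) and (4). Let $k\ge1$ and $N_k=\sum_{|a|=k}\|\partial^au_r\|^2$. Below, $\Theta$ denotes varying quantities $\prec1$.

By Leibniz's rule and integration by parts, the contribution of $b\cdot\nabla-W$ to $N_k'$ is at most
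$$\int(C_k|\nabla b|-2W)\sum_{|a|=k}|\partial^au|^2+\Theta\tau^{-1}N_k^{1/2}\|u\|_{\mathsf H^{k-1}}.$$
If $A$ is constant, $\mathcal N$ commutes with derivatives and its contribution is nonpositive.

Otherwise we are in case 1. By (M), the derivatives of $\psi$ of order at least $2$ are bounded. Cauchy–Schwarz in the Lévy–Khintchine formula gives $|\nabla\psi|\le C(1+\operatorname{Re}\psi)^{1/2}$. Thus
$$|\nabla_x^j\tilde\psi|\prec(1+|\eta|)^j(1+\operatorname{Re}\tilde\psi)^{1/2}\qquad(j\ge1).$$
For $|a|=k$ it follows that
$$\operatorname{Re}\langle\partial^a\mathcal Nu,\partial^au\rangle\le-\big\|(\operatorname{Re}\tilde\psi)^{1/2}\widehat{\partial^au}\big\|^2+\Theta\|u\|_{\mathsf H^k}\big\|(1+\operatorname{Re}\tilde\psi)^{1/2}\widehat{\partial^au}\big\|\le\Theta\|u\|_{\mathsf H^k}^2,$$
and in this case $\Theta\tau\to0$.

In all cases, (T3) now yields
$$N_k'\le(2C_kK+2/\tau)N_k+\Theta\tau^{-1}\|u\|_{\mathsf H^{k-1}}^2.$$
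Since $K\tau=o(\log\lambda)$, Gronwall's lemma and induction give the bound for $Q_r$. The same computation applies to $Q_r^*$. Duality gives negative $k$. ∎

## 3. The key estimate

For a family $(u_r)$ put $\|u\|_{\rm av}^2=s^{-1}\int_0^s\|u_r\|^2dr$.

**Proposition 2.** *Let $u_r=Q_ru_0$ with $u_0\in\mathcal S$. Suppose that, uniformly for $0\le r\le2s$,*
$$\|u_r\|\to1,\qquad\|u_r\|_{\mathsf H^1}\prec\lambda,\qquad\|u_r\|_{\mathsf H^{-1}}\prec\lambda^{-1}. \tag{8}$$
*If $\|\Pi u\|_{\rm av}\to0$, then $\|1_Du\|_{\rm av}\to0$.*

*Proof.* Write $u\approx u'$ if $\|u-u'\|_{\rm av}\to0$, uniformly in any parameters present.

Let $\Psi,\Psi'$ be maps whose derivatives tend uniformly to the identity matrix. They and their convex combinations are diffeomorphisms with Jacobian $1+o(1)$. Hence
$$\|f\circ\Psi\|\le2\|f\|,\qquad\|f\circ\Psi-f\circ\Psi'\|\le2\|\Psi-\Psi'\|_\infty\|\nabla f\|.$$
So composition on the right with such a map preserves $\approx$. Moreover,
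$$u\circ\Psi\approx u\circ\Psi'\quad\text{if }\|\Psi-\Psi'\|_\infty\prec\lambda^{-1-\delta}\text{ for a fixed }\delta>0. \tag{9}$$

For $0<\kappa\le\frac14$, call a tame field $Z$ *$\kappa$-good* if
$$u\circ(\mathrm{id}+hZ)\approx u\quad\text{for }|h|\le\lambda^{\kappa-1}.$$
This property persists when $\kappa$ decreases. Finite linear combinations of $\kappa$-good fields with bounded constant coefficients are $\kappa$-good. Indeed, $(\mathrm{id}+hZ)\circ(\mathrm{id}+hZ')$ differs from $\mathrm{id}+h(Z+Z')$ by $\prec h^2\le\lambda^{-3/2}$, so (9) applies.

**Step 1: the noise fields are good.** Composition with $T_z$ multiplies $\hat u$ by $e^{i\eta\cdot\sigma(x)z}$. Therefore
$$\|u_r\circ T_z-u_r\|\le2\|\Pi u_r\|+\lambda^\gamma|z|\,\|u_r\|,$$
and so
$$u\circ T_z\approx u\quad\text{for }|z|\le\lambda^{-2\gamma}. \tag{10}$$
Since $\mathrm{id}+hA_j=T_{he_j}$, each $A_j$ is $\frac14$-good.

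**Step 2: almost invariance under flows.** Let $12\gamma\le\kappa\le\frac14$ and $\theta=\lambda^{-\kappa/2}$. Then $\theta\le s^6$ and $\theta^{1/3}\le\lambda^{-2\gamma}$.

We claim that for each $B\in\{b,A_1,\dots,A_m\}$ there are deterministic fields $B_r=B+O_*(\theta^{1/3})$, $0\le r\le\theta$, and a number $\theta'\in\{0,\theta\}$, such that the flow $\Psi_r$ of $(B_r)$ satisfies
$$u\circ\Psi_\theta\approx u_{\cdot+\theta'}. \tag{11}$$
For $B=A_j$, take $B_r=A_j$ and $\theta'=0$, and use (10).

Let $B=b$. The Jacobian bound gives $\|u_r\circ\Phi_\theta\|\le1+o(1)$, uniformly in the sample. Since $u_{r+\theta}=Q_\theta u_r$ and $\theta\|W\|_\infty\to0$, we also have $\|\mathbb E(u_r\circ\Phi_\theta)-u_{r+\theta}\|\to0$. By (8), uniformly for $r\le s$,
$$\mathbb E\|u_r\circ\Phi_\theta-u_{r+\theta}\|^2=\mathbb E\|u_r\circ\Phi_\theta\|^2-\|u_{r+\theta}\|^2+o(1)\to0.$$
By Markov's inequality and (T4), we can fix, for each large $\lambda$, one sample path such that
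$$u\circ\Phi_\theta\approx u_{\cdot+\theta},\qquad\sup_{r\le\theta}|L_r|\le\theta^{1/3}.$$
Take $B_r=T_{L_r}^*b$, which has the required form by (T1). By (6) and (10),
$$u\circ\Phi_\theta=(u\circ T_{L_\theta})\circ\Psi_\theta\approx u\circ\Psi_\theta.$$
This proves (11) with $\theta'=\theta$.

**Step 3: brackets.** Let $Z\in\mathcal B_{\ell-1}$ be $\kappa$-good, with $\kappa$, $\theta$ and $B$ as in Step 2. We show that $[B,Z]$ is $\kappa/7$-good.

Put $\Psi=\Psi_\theta$ and $Z'=\Psi^*Z$. Since $\nabla B_r$ is tame, Gronwall's lemma gives $\nabla\Psi_r=I+O_*(\theta)$. Apply the identity $\partial_r\Psi_r^*Z=\Psi_r^*[B_r,Z]$ first to $Z$ and then to $[B,Z]$. Using (T1), we obtain
$$Z'=Z+\theta[B,Z]+O_*(\theta^{4/3}). \tag{12}$$

By Taylor's formula, $\Psi\circ(\mathrm{id}+hZ')$ and $(\mathrm{id}+hZ)\circ\Psi$ differ by $\prec h^2$. For $|h|\le\lambda^{\kappa-1}$, relations (11) and (9) and the goodness of $Z$ therefore give
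$$u_{\cdot+\theta'}\circ(\mathrm{id}+hZ')\approx u\circ\Psi\circ(\mathrm{id}+hZ')\approx u\circ(\mathrm{id}+hZ)\circ\Psi\approx u\circ\Psi\approx u_{\cdot+\theta'}.$$
Shifting time by $\theta'=o(s)$ changes the averaged norms by $o(1)$. Thus $Z'$ is $\kappa$-good, and so is $Z'-Z$. Hence $(Z'-Z)/\theta$ is $\kappa/2$-good.

By (12), this field differs from $[B,Z]$ by $O_*(\lambda^{-\kappa/6})$. Since $\kappa/7<\kappa/6$, (9) shows that $[B,Z]$ is $\kappa/7$-good.

By induction, all the fields $Z_1,\dots,Z_N$ of $\mathcal B_\ell$ are $\kappa_*$-good, where $\kappa_*=7^{-\ell}/4=12\gamma$.

**Step 4: averaging.** Let $g$ be a fixed smooth probability density supported in $(-1,1)^N$. Define
$$Sf(y)=\int g(h)\,f\Big(y+\lambda^{\kappa_*-1}\sum_jh_jZ_j(y)\Big)\,dh.$$
Goodness gives $Su\approx u$.

By (T2), on $D$ we can write $e_i=\sum_jc_{ij}Z_j$, with $c_{ij}=Z_j\cdot\Gamma^{-1}e_i\prec1$. Integrating by parts in $h$ gives, for $y\in D$,
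$$S(\partial_if)(y)=-\lambda^{1-\kappa_*}\sum_jc_{ij}(y)\int\partial_jg(h)\,f\Big(y+\lambda^{\kappa_*-1}\sum_lh_lZ_l(y)\Big)\,dh.$$
Hence $\|1_DS\partial_if\|\prec\lambda^{1-\kappa_*}\|f\|$.

Write $u_r=f_0+\sum_i\partial_if_i$, where $f_0=(1-\Delta)^{-1}u_r$ and $f_i=-\partial_if_0$. Each of these functions has norm at most $\|u_r\|_{\mathsf H^{-1}}\prec\lambda^{-1}$. Therefore $\|1_DSu_r\|\prec\lambda^{-\kappa_*}$. Together with $Su\approx u$, this proves the proposition. ∎

## 4. High frequencies are damped

Call $f\in\mathcal S$ *oscillating* if $\|f\|_{\mathsf H^k}\prec\lambda^k$ for every $k\in\mathbb Z$.

**Proposition 3.** *If $f$ is oscillating, then $\|Q_\tau f\|$, $\|Q_\tau f\|_\infty$ and $\|Q_\tau^*f\|$ are negligible.*

*Proof.* Let $u_r=Q_rf$, and suppose that $\|u_\tau\|\ge\lambda^{-N}$ along a sequence. By Lemma 1, $\|u_r\|\ge\lambda^{-N-1}$ for all $r\le\tau$ and large $\lambda$. By (7),
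$$w(r):=2nK-\frac d{dr}\log\|u_r\|^2\ \ge\ \mu\,\frac{\|\Pi u_r\|^2+\|1_{D^c}u_r\|^2}{\|u_r\|^2}\ \ge0.$$
Also $\int_0^\tau w=O(\log\lambda)$. Since $\tau/s\to\infty$, some interval $I=[r_0,r_0+2s]\subset[0,\tau]$ satisfies
$$\int_Iw=O(s\tau^{-1}\log\lambda)=o(s\mu).$$

Set $\tilde u_r=u_{r_0+r}/\|u_{r_0}\|$. Since $s(\mu+K)\to0$, we have $\|\tilde u_r\|\to1$ uniformly on $[0,2s]$. The lower bound on $w$ then gives
$$\|\Pi\tilde u\|_{\rm av}+\|1_{D^c}\tilde u\|_{\rm av}\to0.$$
For every $k\ge1$, interpolation and Lemma 1 give
$$\|\tilde u_r\|_{\mathsf H^{\pm1}}\le\|\tilde u_r\|^{1-1/k}\|\tilde u_r\|_{\mathsf H^{\pm k}}^{1/k}\prec\lambda^{\pm1+(N+1)/k}.$$
As $k$ is arbitrary, (8) holds. Proposition 2 gives $\|1_D\tilde u\|_{\rm av}\to0$, which contradicts $\|\tilde u\|_{\rm av}\to1$.

So $\|Q_\tau f\|$ is negligible. The supremum bound follows from Lemma 1 and the inequality $\|u\|_\infty^2\le C\|u\|\,\|u\|_{\mathsf H^n}$. Finally, $Q_\tau^*f$ is oscillating by Lemma 1, so $\|Q_\tau^*f\|^2=\langle Q_\tau Q_\tau^*f,f\rangle$ is negligible. ∎

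## 5. Proofs of Theorems D and C

We return to the original system, with semigroup $P_t$ and generator $\mathcal L$. Put $e_\xi(y)=e^{i\xi\cdot y}$ and $F(t,y,\xi)=P_te_\xi(y)$.

**Proof of Theorem D.** Assume (HW). Let $f\in\mathcal S$ have norm $1$ and spectrum in $\{\lambda<|\xi|<2\lambda\}$. Then $f$ is oscillating and $\|f\|_\infty\le C\lambda^{n/2}$. For $t\ge\tau$,
$$\|P_tf\|_\infty\le\|P_\tau f\|_\infty\le\|Q_\tau f\|_\infty+2e^{-\lambda}\|f\|_\infty,$$
which is negligible. Taking the supremum over $f$ shows that $\int_{\lambda<|\xi|<2\lambda}|F(t,y,\xi)|^2d\xi$ is negligible, uniformly in $y$. Summing over dyadic $\lambda$ gives the Sobolev bounds.

Conversely, take $b=0$ and $A=I$. Then $\int|\zeta|^ke^{-2t\operatorname{Re}\psi}d\zeta<\infty$ for all $k$ and $t$. Since $\sqrt{\operatorname{Re}\psi}$ is subadditive, $\operatorname{Re}\psi(\zeta+\eta)\le2\operatorname{Re}\psi(\zeta)+C$ for $|\eta|\le1$. Hence $|\zeta|^ke^{-4t\operatorname{Re}\psi(\zeta)}$ is bounded for all $k$ and $t$, which gives (HW). ∎

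We will use an elementary inequality. For $f\in C^k(\mathbb R^j)$, $k\ge1$ and $r>0$,
$$|f(y)|\le C\Big(r^{-j}\int_{B(y,r)}|f|+r^k\|\nabla^kf\|_\infty\Big). \tag{13}$$
It follows by convolving at scale $r$ with a kernel of mass $1$ whose moments of orders $1,\dots,k-1$ vanish.

Taking $r=1/|y|$ shows that a $C_b^\infty$ probability density with all moments decreases rapidly. By interpolation on unit balls, so do its derivatives. Such a density therefore belongs to $\mathcal S$.

**Proof of Theorem C.** Let $g$ be measurable with $|g|\le1$, and let $y\in\mathcal C$ and $\tau\le t\le T$. Run the modified equation from $Y_{t-\tau}$ with the same noise. If $Y$ stays in $D_0$, the two solutions agree, and $W=0$, $\chi=1$ along them. By (5),
$$P_tg(y)-\mathbb E\big[Q_\tau(\chi g)(Y_{t-\tau}(y))\big]\quad\text{is uniformly negligible}. \tag{14}$$

*Forward variable.* Let $|\xi|=\lambda$. The cutoff $\chi$ is tame and its support has volume $\prec1$. Since $\|\chi e_\xi\|_{\mathsf H^k}\le C_k\lambda^k\|\chi\|_{\mathsf H^{|k|}}$, the function $\chi e_\xi$ is oscillating. Proposition 3 and (14) give, for large $|\xi|$,
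$$|F(t,y,\xi)|\le C_N|\xi|^{-N}\qquad(y\in\mathcal C,\ \tau(|\xi|)\le t\le T). \tag{15}$$
Fourier inversion gives a density $\rho(t,y,\cdot)\in C_b^\infty$. It lies in $\mathcal S$ by (A4) and (13). It is jointly continuous, because $Y_t(y)$ is continuous in probability.

*Backward variable.* Let $\chi_0\in C_c^\infty$ be supported in $\mathcal C$, and let $|\eta|=\lambda$. Apply (14) at time $\tau$ to the function $P_{t-\tau}g$. Up to a negligible error,
$$\Big|\int\chi_0e_\eta\,P_tg\,dy\Big|\le\|\chi\|\,\|Q_\tau^*(\chi_0e_\eta)\|.$$
The right side is negligible by Proposition 3.

*Time variable.* By (A1), (A2) and (M), $\mathcal L$ preserves the class of functions whose derivatives of every order are bounded by powers of $\Lambda$. Each application of $\mathcal L$ uses at most two derivatives. Dynkin's formula and (A4) give
$$|\partial_t^NF|=|P_t\mathcal L^Ne_\xi|\le C_N(1+|\xi|)^{2N}.$$

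*Joint smoothness.* Take $\chi_1\in C_c^\infty(0,T)$. By the three estimates above, the Fourier transform of $\chi_1(t)\chi_0(y)\rho(t,y,y')$ at $(\omega,\eta,\xi)$ is bounded, for every $N$, by
$$C_N\min\big\{(1+|\xi|)^{-N},\ (1+|\eta|)^{-N},\ (1+|\xi|)^{2N}(1+|\omega|)^{-N}\big\}.$$
It therefore decreases rapidly, and $\rho$ is jointly smooth. Dynkin's formula for test functions now gives $\partial_t\rho=\mathcal N^*\rho-\operatorname{div}(b\rho)$ pointwise in $y'$.

*Short-time bounds.* In case 1, take $T=1$ and $\beta=2/\varepsilon$. Then (15) applies when $|\xi|\ge Ct^{-\beta}$. Together with $|F|\le1$, this gives the first bound in (2).

For the second bound, we may assume that $a:=t|y-y'|^{-2p}\le1$. Dynkin's formula gives $\mathbb E|Y_t-y|^{2p}\le Ct$. Put $r=\frac12t^\beta a^{1/(2n)}$. Then $r\le\frac12|y-y'|$, so $\int_{B(y',r)}\rho\le Ca$. Now (13) with $k=n$ gives $\rho(t,y,y')\le Ct^{-\beta n}a^{1/2}$. ∎

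## 6. Proof of Theorem A

**Lemma 4.** *Let $G\ge1$ be $C^2$, tend to infinity, and satisfy $b\cdot\nabla G\le CG$. Suppose the first two derivatives of $z\mapsto G(T_zy)$ are bounded uniformly in $y$. Then (3) does not explode. Locally uniformly in $y$, the variable $\sup_{t\le T}G(Y_t)$ has all moments under (M), and an exponential moment under (E).*

*Proof.* Up to explosion, Itô's formula gives
$$e^{-Ct}G(Y_t)\le G(y)+C't+M_t+C'\sum_{r\le t}|\Delta L_r|1_{\{|\Delta L_r|>1\}}.$$
Here $M$ is a martingale with uniformly bounded jumps and $\langle M\rangle_t\le C't$. Hence $\sup_{t\le T}|M_t|$ has all exponential moments, uniformly in $y$. The last sum is compound Poisson and has the stated integrability. ∎

Let $b\in\mathcal K$ and $G=(4+H)^{1/2}\ge2$. Then $|\nabla_vG|+|\nabla_v^2G|\le C$ and $b\cdot\nabla G\le CG$, so Lemma 4 applies. No bound on $\nabla_xH$ is assumed, so (A1) needs an argument.

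**Verification of (A1) and (A2).** By Hadamard's global inverse theorem, $v\mapsto b_1(x,v)$ is a diffeomorphism with uniformly Lipschitz inverse. For a unit vector $e$, define $v_e(x)$ by $b_1(x,v_e(x))=e$.

Fix $y=(x,v)$ and put $g(t)=G(x+te,v_e(x+te))$. We have $|v-v_e(x)|\le C|b_1(y)-e|$ and $|\partial_ev_e|\le C|\nabla_xb_1|$. Hence, for a large fixed $q$,
$$|v-v_e(x)|+g(0)\le G(y)^q,\qquad|\partial_ev_e(x+te)|\le g(t)^q.$$
Since $b_1=e$ along the curve, also
$$g'=b\cdot\nabla G+(\partial_ev_e-b_2)\cdot\nabla_vG\le g^q.$$
For $0\le t\le(2g(0))^{-q}$ it follows that $g(t)\le2g(0)$ and $|v_e(x+te)-v_e(x)|\le1$. For these $t$ and $|v'-v|\le1$, the bound on $\nabla_vG$ gives $G(x+te,v')\le CG(y)^q$.

Thus, for some fixed $q'\ge1$, we have $G(y')\le G(y)^{q'}$ whenever $|y'-y|\le G(y)^{-q'}$. Also $G(T_zy)\le G(y)+C|z|$. So $\Lambda=G^{q'}+|y|$ satisfies (A1) and (A2).

**Verification of (A3).** Take $\ell=1$. The set $\mathcal B_1$ contains $\partial_{v_j}$ and $[b,\partial_{v_j}]=-\partial_{v_j}b$. For a row vector $\xi=(\xi_x,\xi_v)$,
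$$c|\xi_x|\le|\xi_x\nabla_vb_1|\le|\xi\nabla_vb|+|\nabla_vb_2|\,|\xi_v|.$$
With (A2), this gives (A3).

**Moments.** Condition (A4) follows from Lemma 4 and the bound $|Y_t|\le|y|+\int_0^t|b(Y_r)|dr+|L_t|$. In case 2 we have $|\nabla b|\le CG$, so Lemma 4 also supplies the exponential moment. Theorem C now applies. ∎

**Further examples.** Under (P) and (M), Theorem C with $\Lambda=2+|y|$ and Lemma 4 also cover the following systems.

- Langevin equations with a polynomial potential $U\ge0$ and noise $\sigma(X)\,dL$, where $\sigma\in C_b^\infty$ and $\sigma\sigma^{\mathsf T}\ge cI$.
- The oscillator chain of [DPSZ] with pinning $z^2/2$ and coupling $z^2/2+z^4/4$, for which the strong Feller property was known. The brackets computed in [DPSZ, §4] form a triangular polynomial matrix whose diagonal entries have modulus at least $1$. This gives (A3).

## 7. Proof of Theorem B

Membership in $\mathcal K_Z$ follows by taking $H=|v|^2+\sum_ix_i^4$ in (a), and $H=|x|^2+|v|^2$ in (b) and (c). In all three cases $V=L$.

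**(a)** Use the maximum norm, and put $S(R)=\mathbb P(|L_{t/2}|>R)$. Choose $C_0$ so that the event
$$\Omega_0=\Big\{\sup_{t/2\le r\le t}|L_r-L_{t/2}|\le C_0\Big\}$$
has probability at least $\frac12$. It is independent of $L_{t/2}$.

Put $a_i=(L_{t/2}^i)^{1/3}$ and $w_i=X^i-a_i$. Since $w^2+3aw+3a^2\ge(w^2+a^2)/8$, on $\Omega_0$ we have
$$|w_i|'\le C_0-\tfrac18|w_i|(w_i^2+a_i^2)\quad\text{a.e. on }[t/2,t].$$
The cubic term gives $|w_i|\le C$ on $[3t/4,t]$, whatever the value at $t/2$. The linear term then gives $|w_i(t)|\le C/(1+a_i^2)$.

Hence, for large $R$, on $\Omega_0\cap\{R<|L_{t/2}|\le2R\}$ the point $Y_t$ lies in one of the sets
$$E_i=\big\{|y|\le3R,\ |v_i|\ge R/2,\ |x_i-v_i^{1/3}|\le CR^{-2/3}\big\}.$$
Apply (13) to the density in the single variable $x_i$, with $r=R^{-1/3}$, and integrate over $E_i$. This gives
$$\mathbb P(Y_t\in E_i)\le C_kR^{-1/3}\,\mathbb P(|L_t|\ge R/2)+C_kR^{2d-k/3}.$$
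Since $\mathbb P(|L_t|\ge R/2)\le2S(R/5)$, we obtain
$$S(R)-S(2R)\le C_kR^{-1/3}S(R/5)+C_kR^{2d-k/3}.$$
Take $k>6d$ and sum over $R,2R,4R,\dots$. The same bound then holds for $S(R)$ itself. Thus $S(R)=O(R^{-p})$ implies $S(R)=O(R^{-p-1/3})$. Starting from $p=0$, we obtain (M).

**(b)** By (M) and (13), the density lies in $\mathcal S$. Its Fourier transform at $(0,\zeta)$ is $e^{-t\psi(\zeta)}$, which therefore decreases rapidly. This gives (HW).

**(c)** Split $L$ into its jumps larger than $1$ and an independent remainder. With probability at least $\frac12$, the remainder is bounded on $[0,t]$ by a fixed constant.

For large $R$, require in addition that there are exactly three large jumps in $[0,t]$, all in the first coordinate. Require their sizes to be within $1$ of $R,-2R,R$, and their times to be within $1/R$ of $0,t/2,t$. The resulting event has probability at least $cR^{-3(2+\alpha)}$.

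On this event,
$$X_r^1=R\min(r,t-r)+O(1),\qquad V_t^1=O(1),\qquad V_r^j=O(1)\quad(j\ge2).$$
Since $\int_r^t\min(u,t-u)\,du\ge(t-r)^2/4$, for $j\ge2$ we get
$$|X_t^j|=\Big|\int_0^t\exp\Big(-\int_r^t\sqrt{1+(X_u^1)^2}\,du\Big)V_r^j\,dr\Big|\le C\int_0^te^{-R(t-r)^2/4}dr\le CR^{-1/2}.$$
So $Y_t$ lies in a set of volume $O(R^{-(d-1)/2})$ inside a ball that does not depend on $R$. Because $(d-1)/2\ge12>3(2+\alpha)$, no density of $Y_t$ can be bounded on that ball. ∎
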